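\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[A short proof of Jeon's theorem]{A short proof of Jeon's theorem on
anomalous subvarieties of holonomy varieties}
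\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be the holonomy variety of a hyperbolic $3$-manifold whose $n$ cusp
shapes are rationally independent. B.~Jeon proved that the maximal anomalous
subvarieties of $\X$ through the identity are the hypersurfaces along which one
cusp stays complete.

First, we derive this theorem from one observation on the rank of a matrix, with
no induction and no use of Rado's theorem.

Second, we use the same observation to show that $\X^{oa}=\emptyset$ forces two
cusps to be weakly isolated, provided that $n\le 3$ or that a condition on fiber
dimensions, implicit in Jeon's argument, holds. Without such a condition his
statement fails for every $n\ge4$.

Finally, we shorten the proof of his description of the $2$-cusped manifolds with
$\X^{oa}=\emptyset$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

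\subsection{The motivating conjecture}
Write $\GG^N=(\CC^*)^N$. When an irreducible variety $\X\subset\GG^N$ meets a
coset of an algebraic subgroup $H$, the expected dimension of the intersection is
$\dim\X-\codim H$. The Zilber--Pink conjecture concerns the failures of this
count. It predicts that, as $H$ varies, the components of $\X\cap H$ of larger
dimension stay inside finitely many proper algebraic subgroups; see \cite{zan}.
The geometric side of the problem is organized by a notion of Bombieri, Masser
and Zannier \cite{BMZ07}.

\begin{definition}
An irreducible component $\Y$ of an intersection $\X\cap gH$ is anomalous if
\[
\dim\Y>\max(0,\ \dim\X-\codim H).
\]
It is maximal if no other anomalous subvariety contains it. The points of $\X$
lying on no anomalous subvariety form the set $\X^{oa}$.
\end{definition}

With applications to Dehn filling in view, Jeon \cite{jeon1,jeon} studied these
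subvarieties when $\X$ is the holonomy variety of a cusped hyperbolic
$3$-manifold. All our hyperbolic manifolds are orientable, complete and of finite
volume. The remaining terminology is recalled in Section~\ref{background}.

\subsection{Main results}
Our chief purpose is to give a short proof of the first main theorem of
\cite{jeon}, in full generality.

\begin{theorem}[{Jeon \cite[Theorem 1.6]{jeon}}]\label{main1}
Suppose that the hyperbolic $3$-manifold $\M$ has $n\ge2$ cusps, with rationally
independent shapes. Then the maximal anomalous subvarieties of its holonomy
variety $\X$ that contain the identity are the codimension one subvarieties
$\X_1,\dots,\X_n$, where $\X_j$ is obtained by keeping cusp $j$ complete.
\end{theorem}

The other two main theorems of \cite{jeon} concern the case $\X^{oa}=\emptyset$.
For a connected algebraic subgroup $H\subset\GG^{2n}$, let $\pi_H$ be the quotient
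map by $H$. We say that $H$ \emph{degenerates} $\X$ if
$\dim\pi_H(\X)<\min(\codim H,n)$. Such a subgroup exists exactly when
$\X^{oa}=\emptyset$ (Lemma~\ref{criterion}).

\begin{theorem}\label{main2}
Let $\M$ and $\X$ be as in Theorem~\ref{main1}, with $\X^{oa}=\emptyset$. Assume
that $n\le3$, or that some $H$ degenerating $\X$ satisfies
\begin{equation}\label{nojump}
\dim(\X\cap H)=n-\dim\pi_H(\X).
\end{equation}
Then some cusp of $\M$ is weakly geometrically isolated (WGI) from another.
\end{theorem}

The case $n=2$ is due to Jeon \cite{jeon1}. In \cite[Theorem 1.8]{jeon} the
conclusion is asserted for all $n$, without \eqref{nojump}. The argument in
\cite[Section 4.2]{jeon} starts from a degenerating $H$ with
$\dim(\X\cap H)=n-\codim H+1$, which is a special case of \eqref{nojump}. However,
the structure theorem quoted there controls the general fiber of $\pi_H|_\X$, and
the fiber through the identity can be larger. We do not prove the unrestricted
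statement, because it is false.

\begin{theorem}\label{example}
For every $n\ge4$ there is an $n$-cusped hyperbolic $3$-manifold with rationally
independent cusp shapes and $\X^{oa}=\emptyset$, in which no set of cusps is WGI
from another.
\end{theorem}

The last theorem needs no hypothesis on the cusp shapes.

\begin{theorem}[{Jeon \cite[Theorem 1.10]{jeon}}]\label{main3}
Suppose that $\M$ has two cusps, that they are not strongly geometrically isolated
(SGI), and that $\X^{oa}=\emptyset$. Then, for suitable meridians and longitudes,
$\X$ is an irreducible component of the surface
\begin{equation}\label{surface}
f(M_1^aL_1^bM_2^cL_2^d,\ M_1^{\mu d}M_2^{\mu b})
=f(M_1^aL_1^bM_2^{-c}L_2^{-d},\ M_1^{\mu d}M_2^{-\mu b})=0,
\end{equation}
where $f$ is a polynomial, $a,b,c,d\in\ZZ$, $\mu\in\QQ$ and
$\mu bd\ne0$.\footnote{This is the sense in which $\X$ is ``defined by''
\eqref{surface} in \cite{jeon}. There too the bases are changed during the proof,
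and only the geometric component is retained.}
\end{theorem}

\subsection{Remarks on the proof strategy}
Jeon's proof of Theorem~\ref{main1}, the only earlier one we know, works with the
Jacobian of the equations of $\X\cap H$ at the identity. It puts that matrix in
block triangular form by means of Rado's theorem \cite{rado} and then inducts on
$\codim H$, treating codimension $2$ and codimension greater than $n$ separately.

We keep Jeon's logarithmic coordinates, and his remark that rational independence
lets one split a vanishing minor into its coefficients. The new point is that the
nonlinear equations of $\X\cap H$ have the exact form $A(\tau(u))\,u=0$, where
$A(t)$ is the Jacobian with the cusp shapes replaced by variables. So a point of
the intersection is itself a linear relation among the columns of some $A(t)$. If
no cusp is complete at that point, the relation involves every column, and this
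forces the intersection to be transverse.

The linear algebra needed is Lemma~\ref{key}, proved below in a few lines. Its
second part is an instance of the classical principle that, in a linear space of
matrices, every member maps the kernel of a member of maximal rank into the image
of the latter. See Flanders \cite{flanders}, and Lov\'asz \cite{lovasz} for the
relation between such spaces and matroids.

Theorem~\ref{main2} follows from the same lemma, applied on a coordinate plane.
For Theorem~\ref{main3} we follow Jeon's outline, replacing his comparison of
power series by one differentiation. Sections~\ref{filling} and~\ref{construction}
serve only for Theorem~\ref{example}. They combine cutting and pasting along
thrice-punctured spheres (Adams \cite{adams}), isolation by rigid surfaces
(Neumann and Reid \cite{NR}; see also \cite{calegari}), and Hodgson's height
argument for the growth of degrees under Dehn filling (see \cite{LR,jeon1}).

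\section{Background}\label{background}

\subsection{Holonomy variety}
Let $\M$ have $n$ cusps, and fix a meridian $\mathfrak m_j$ and a longitude
$\mathfrak l_j$ on each. For a deformation of the complete structure, let
$M_j=e^{u_j}$ and $L_j=e^{v_j}$ be the derivatives of their holonomies. We write
$\partial_j=\partial/\partial u_j$.

\begin{theorem}[Thurston \cite{thu}, Neumann--Zagier \cite{nz}]\label{NZ}
The small deformations are parametrized by $u=(u_1,\dots,u_n)$ in a polydisc $U$
about $0\in\CC^n$. On $U$:
\begin{enumerate}
\item $v_j=u_j\tau_j(u)$, with $\tau_j(u)$ holomorphic and $\tau_j(0)\notin\RR$;
\item $2v_j=\partial_j\Phi$ for a holomorphic function $\Phi$ that is even in each
variable.
\end{enumerate}
\end{theorem}

The numbers $\tau_j=\tau_j(0)$ are the \emph{cusp shapes}. Put
$\tau(u)=(\tau_1(u),\dots,\tau_n(u))$ and $\tau=\tau(0)$. The map
$\iota=(M_1,L_1,\dots,M_n,L_n)$ embeds $U$ in $\GG^{2n}$. The Zariski closure of
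$\iota(U)$ is the \emph{holonomy variety} $\X$, which is irreducible of
dimension~$n$.

\medskip
\noindent\textbf{Convention.} As in \cite[Section 2.1]{jeon}, statements about the
identity refer to the geometric branch $\iota(U)$. Thus a subvariety
\emph{contains the identity} if it has a branch at the identity lying in
$\iota(U)$, and $\dim(\X\cap H)$ is the dimension of $\iota(U)\cap H$ at the
identity.

\subsection{Anomalous subvarieties on holonomy varieties}\label{setup}
Let $\X_j$ be the Zariski closure of $\iota(\{u_j=0\})$. It has dimension $n-1$ and
lies in the subgroup $M_j=L_j=1$ of codimension $2$. So it is anomalous if $n\ge2$.

Now let $H$ be any connected algebraic subgroup, of codimension $m$. It is the
kernel of a surjective monomial map $\pi_H\colon\GG^{2n}\to\GG^m$. Let
$\ba_j,\bb_j\in\ZZ^m$ be the columns of exponents of $M_j,L_j$ in this map. By
surjectivity,
\begin{equation}\label{span}
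\ba_1,\bb_1,\dots,\ba_n,\bb_n\quad\text{span }\CC^m.
\end{equation}
For $t\in\CC^n$, form the $m\times n$ matrix
\[
A(t)=\bigl(\ \ba_1+t_1\bb_1\ \big|\ \cdots\ \big|\ \ba_n+t_n\bb_n\ \bigr),
\]
and denote its column space by $\im A(t)$. By Theorem~\ref{NZ}(1), the logarithm of
$\pi_H\circ\iota$ is
\begin{equation}\label{F}
F(u)=\sum_{j=1}^n(u_j\ba_j+v_j\bb_j)=A(\tau(u))\,u.
\end{equation}
Near $0$, the equation $F=0$ defines $\iota^{-1}(H)$, and $dF(0)=A(\tau)$. We set
$r=\rank A(\tau)$.

\subsection{Rationally independent cusp shapes}
\begin{definition}[\cite{jeon}]
The cusp shapes are rationally independent if the $2^n$ products
$\prod_{j\in J}\tau_j$, for $J\subset\{1,\dots,n\}$, are linearly independent
over $\QQ$.
\end{definition}

Call a polynomial \emph{multiaffine} if it has degree at most one in each variable.
The definition says that no nonzero multiaffine polynomial over $\QQ$ vanishes
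at $\tau$. The proof of Theorem~\ref{main1} uses nothing from the rest of this
section.

\subsection{Geometric isolation}
\begin{definition}[\cite{NR,jeon}]
Let $I,J$ be disjoint nonempty sets of cusps. We say that $I$ is WGI from $J$ if,
after setting $u_k=0$ for $k\notin I\cup J$, the functions $v_i$ $(i\in I)$ do not
depend on the variables $u_j$ $(j\in J)$. If moreover $I\cup J$ contains every
cusp, then $I$ is SGI from $J$.
\end{definition}

We also say that cusp $i$ \emph{feels} another cusp $j$ if $\tau_i(u)$ is
nonconstant on the $u_j$-axis. If $I$ is WGI from $J$, then no cusp in $I$ feels a
cusp in $J$.

\subsection{Degenerating subgroups}
In the notation of Section~\ref{setup}, put
$R=\dim\pi_H(\X)=\max_{u\in U}\rank dF(u)$. Since no $\tau_j$ is real,
\eqref{span} shows that the rows of $A(\tau)$ are linearly independent over $\RR$.
Hence
\begin{equation}\label{ranks}
m/2\le r\le R.
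\end{equation}
The following standard fact replaces the structure theorem of \cite{BMZ07}.

\begin{lemma}\label{criterion}
$\X^{oa}=\emptyset$ if and only if $R<\min(m,n)$ for some connected $H$.
\end{lemma}
\begin{proof}
For such an $H$, every component of every nonempty fiber of $\pi_H|_\X$ has
dimension at least $n-R>\max(0,n-m)$, and so is anomalous. Suppose there is no such
$H$. For each of the countably many connected subgroups, the smooth points of $\X$
at which $\pi_H|_\X$ has rank $\min(m,n)$ form a dense open set. By Baire's theorem
some point lies in all these sets. Every fiber through it has local dimension
$\max(0,n-m)$, so it belongs to $\X^{oa}$.
\end{proof}

\section{Main Result I}

\subsection{Preliminary lemma}

\begin{lemma}\label{key}
Suppose that the cusp shapes are rationally independent.
\begin{enumerate}
\item $\rank A(t)\le r$ for all $t\in\CC^n$, with equality for $t$ near $\tau$.
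\item If $\rank A(t)=r$ and the $j$-th column of $A(t)$ is a linear combination of
the others, then $\ba_j,\bb_j\in\im A(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A minor of $A(t)$ of size $r+1$ is a multiaffine polynomial over $\ZZ$ that
vanishes at $\tau$, so it is zero. A minor of size $r$ that is nonzero at $\tau$
stays nonzero nearby.

(2) The other columns already span the $r$-dimensional space $\im A(t)$. Replacing
$t_j$ by $t_j+1$ leaves them unchanged and adds $\bb_j$ to the $j$-th column. By
(1) the rank does not go up, so $\bb_j\in\im A(t)$. Hence also
$\ba_j=(\ba_j+t_j\bb_j)-t_j\bb_j\in\im A(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Let $\Y$ be an anomalous subvariety containing the identity. Then $\Y$ lies in a
connected subgroup $H$ of some codimension $m$, with $\dim\Y>n-m$. Let $Y$ be an
irreducible analytic germ at $0\in U$ such that $\iota(Y)$ is a branch of $\Y$. The
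map $F$ of \eqref{F} vanishes on $Y$.

Suppose that no $u_j$ vanishes identically on $Y$. Then there are points $u\in Y$
arbitrarily close to $0$ with all coordinates nonzero. For such a point put
$t=\tau(u)$. The relation $A(t)u=0$ expresses each column of $A(t)$ in terms of the
others. By Lemma~\ref{key}, $\im A(t)$ has dimension $r$ and contains every $\ba_j$
and $\bb_j$. So $r=m$ by \eqref{span}. Thus $F$ is a submersion at $0$, and
$\dim Y\le n-m$, a contradiction.

Therefore some $u_j$ vanishes on $Y$, and taking Zariski closures gives
$\Y\subset\X_j$. As $\X_j$ is anomalous, $\Y=\X_j$ if $\Y$ is maximal. The inclusion
also shows that $\X$ itself is not anomalous, so each $\X_j$ is maximal. \qed

\section{Main Result II}

We prove Theorem~\ref{main2} in the first two subsections and
Theorem~\ref{example} in the last two.

\subsection{Preliminary proposition}

\begin{proposition}\label{plane}
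Suppose that the cusp shapes are rationally independent and that $r=R<\min(m,n)$
for some $H$. Then some cusp is WGI from another.
\end{proposition}
\begin{proof}
Since $r<n$, there is a $j$ such that the columns of $A(\tau)$ other than the
$j$-th have rank $r$. Since $r<m$, \eqref{span} gives an $i$ with
$\bb_i\notin\im A(\tau)$. By Lemma~\ref{key}(1), both properties persist for $A(t)$
with $t$ near $\tau$. With Lemma~\ref{key}(2) we get, for such $t$,
\begin{equation}\label{inout}
\bb_j\in\im A(t),\qquad \bb_i\notin\im A(t).
\end{equation}
In particular $i\ne j$.

Take $u$ near $0$ in the $(u_i,u_j)$-plane. Put $t_k=\partial_kv_k(u)$ for all $k$,
so that $t$ is near $\tau$, and put $h=\partial_jv_i(u)=\partial_iv_j(u)$. All other
mixed second derivatives of $\Phi$ vanish at $u$, because $\Phi$ is even in each
variable. Hence $dF(u)$ is obtained from $A(t)$ by adding $h\bb_j$ to column $i$
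and $h\bb_i$ to column $j$.

By \eqref{inout}, the columns of $dF(u)$ other than the $j$-th lie in $\im A(t)$.
They span it, since they have rank $r$ at $u=0$. As $\rank dF(u)\le R=r$, the $j$-th
column lies in $\im A(t)$ too. So $h\bb_i\in\im A(t)$, and $h=0$. Thus $v_i$ does
not depend on $u_j$ in the $(u_i,u_j)$-plane.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
By Lemma~\ref{criterion} there is an $H$ degenerating $\X$. By
Proposition~\ref{plane} it suffices to show that $r=R$.

If $r<R$, then $r+2\le\min(m,n)$. Since $m\le2r$ by \eqref{ranks}, this gives
$r\ge2$ and $n\ge4$. The case $n\le3$ follows.

Now let $H$ satisfy \eqref{nojump}, and choose $r$ independent rows of $A(\tau)$. By
Lemma~\ref{key}(1), the same rows span the row space of $A(t)$ for $t$ near $\tau$.
By \eqref{F}, the set $F=0$ is therefore cut out near $0$ by $r$ functions with
independent differentials. So $\dim(\X\cap H)=n-r$, and \eqref{nojump} says that
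$r=R$. \qed

\subsection{Cusp shapes under Dehn filling}\label{filling}
Cusp shapes are algebraic numbers. We use this and the following standard facts
\cite{thu,nz}.
\begin{enumerate}
\item[(a)] The holonomy $\rho_u\colon\pi_1\M\to\mathrm{PSL}_2(\CC)$ can be chosen
holomorphic in $u$. Every representation near $\rho_0$ is conjugate to a $\rho_u$
with $u$ small, and $u$ is unique up to the signs of its coordinates. Where
$u_j=0$, the curves $\mathfrak l_j$ and $\mathfrak m_j$ act as translations with
ratio $\tau_j(u)$.
\item[(b)] For large $q$, filling cusp $k$ along $\mathfrak m_k\mathfrak l_k^q$
gives a hyperbolic manifold $\M(q)$. Its functions $u_j,v_j$ $(j\ne k)$ are the
restrictions of those of $\M$ to the hypersurface
\begin{equation}\label{dehn}
u_k+qv_k=2\pi\sqrt{-1}.
\end{equation}
\end{enumerate}
Divide \eqref{dehn} by $q$ and apply the implicit function theorem with parameter
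$1/q$. This expresses $u_k$ as a function of the other variables, which tends to
$0$ uniformly near the origin as $q\to\infty$.

\begin{theorem}[{Bombieri--Masser--Zannier \cite[Theorem 1]{BMZ99}}]\label{height}
On an irreducible curve in $\GG^2$ that is defined over $\overline\QQ$ and is not a
coset, the algebraic points lying in proper algebraic subgroups have bounded height.
\end{theorem}

\begin{lemma}\label{fill}
Let $\M$ have cusps $0,1,\dots,N$, let $\M(q)$ be obtained by filling cusp $0$, and
let $K$ be a number field. The following hold for all large $q$.
\begin{enumerate}
\item If $i,j\ge1$ and cusp $i$ feels cusp $j$ in $\M$, then it does so in $\M(q)$.
\item Every multiaffine $P\in K[t_1,\dots,t_N]$ that vanishes at the cusp shapes of
$\M(q)$ vanishes at $(\tau_1(u),\dots,\tau_N(u))$ for all $u$ on the $u_0$-axis.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the uniform convergence just noted.

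For (2), let $C$ be the Zariski closure of the image of the $u_0$-axis under
$(M_0,L_0,\tau_1(u),\dots,\tau_N(u))$. We first check that $C$ is an irreducible
curve defined over $\overline\QQ$. The representations for which all
$\mathfrak m_j,\mathfrak l_j$ $(j\ge1)$ have trace $\pm2$ form an algebraic set over
$\QQ$. Take a component containing the $\rho_u$ with $u$ on the axis. On it, the
translation ratios and the squared traces $M_0+2+M_0^{-1}$ and $L_0+2+L_0^{-1}$ are
rational functions over $\overline\QQ$. They are invariant under conjugation, so by
(a) their joint image has dimension one. This proves the assertion. Enlarge $K$ so
that $C$ is defined over $K$.

The complete structure of $\M(q)$ gives a point $z_q\in C$ with $M_0L_0^q=1$. By
\eqref{dehn}, different $q$ give different values of $M_0$. The projection of $C$ to
the $(M_0,L_0)$-plane lies in no proper coset, because $\tau_0\notin\RR$. So the
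$z_q$ are algebraic, and their projections have bounded height by
Theorem~\ref{height}. There are only finitely many points of bounded height and
degree (Northcott), so $[K(z_q):K]\to\infty$.

If $P$ does not vanish on $C$, it has at most $N\deg C$ zeros there. These are
permuted by $\mathrm{Gal}(\overline\QQ/K)$, so each has degree at most $N\deg C$
over $K$. This bound does not depend on $P$, and it excludes $z_q$ for large $q$.
\end{proof}

\subsection{Proof of Theorem \ref{example}}\label{construction}
We build a manifold from $n$ blocks that interact only through one common cusp, and
then fill all cusps except one in each block.

Color the faces of the regular ideal octahedron $O$ alternately black and white.
Double $O$ along the black faces, and double the result along its boundary. Since
$O$ is right-angled, this gives a hyperbolic manifold $\BB$ with one cusp for each
vertex of $O$. Its fundamental group has index $4$ in the reflection group of $O$.
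Let $x_1,x_2,x_3$ be the vertices of a white face, and $p,e,f$ those of the opposite
face. The double of the white face is an embedded totally geodesic thrice-punctured
sphere $S\subset\BB$. It meets the torus of each cusp $x_l$ in one essential curve,
which we take as the meridian. In particular $S$ does not separate $\BB$.

\begin{claim}\label{moves}
On the deformation space of $\BB$, the function $\tau_p(u)$ is nonconstant on the
line $\{u_p=u_e=u_f=0,\ u_{x_1}=u_{x_2}=u_{x_3}\}$, and also on the $u_e$-axis.
\end{claim}
\begin{proof}
Place $p,e,f$ at $\infty,0,1$. For real $h,d_0,d_1$ near $1$, consider these eight
circles in the Riemann sphere:
\begin{itemize}
\item the real line;
\item the three sides $\mathrm{Re}\,z=0$, $\mathrm{Re}\,z=1$ and
$|z-\frac12|=\frac12$;
\item three horocycles of the upper half-plane, namely $\mathrm{Im}\,z=h$ and those
of diameters $d_0,d_1$ based at $0,1$;
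\item the circle orthogonal to the three horocycles.
\end{itemize}
For $h=d_0=d_1=1$ they bound the face planes of $O$, and the $x_l$ are the points
where two horocycles touch. The twelve right angles of $O$ persist as the parameters
vary. So the reflections in these circles give representations of $\pi_1\BB$ near
$\rho_0$, and (a) applies. The cusps $p,e,f$ stay complete. The four lines through
$p$ bound a $1\times h$ rectangle, so $\tau_p(u)=\sqrt{-1}\,h$ in the evident basis.
A cusp $x_l$ stays complete if its two horocycles remain tangent, since every circle
orthogonal to both then passes through the point of tangency.

If $d_0=d_1=1/h$, the configuration is invariant under $z\mapsto1/(1-z)$. Then the
three $u_{x_l}$ agree up to sign, and varying $h$ proves the first assertion.

If $d_0=h$ and $d_1=1/h$, the horocycle at $0$ touches the other two. Then every cusp
except the one at $1+\sqrt{-1}$ stays complete, so $p$ feels that cusp. The
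half-turn $z\mapsto1+\sqrt{-1}-z$ preserves $O$ and its coloring. It induces an
isometry of $\BB$ that fixes $p$ and takes that cusp to $e$. So $p$ feels $e$.
\end{proof}

Cut $\BB$ along $S$ and glue $n$ copies of the resulting block in a cycle. Use the
identity of $S$ at $n-1$ of the seams, and an isometry of $S$ of order three at the
last. The $3n$ horospherical annuli coming from $x_1,x_2,x_3$, chosen with a common
meridian length, join into a single torus. We obtain a hyperbolic manifold $\M_0$
with cusps $p_k,e_k,f_k$ $(1\le k\le n)$ and one more cusp, labeled $0$. Take a
boundary curve of $S$ as the meridian of cusp $0$, and write $w=u_0$.

\begin{claim}\label{local}
The functions $v_{p_k},v_{e_k},v_{f_k}$ of $\M_0$ are the functions $v_p,v_e,v_f$ of
$\BB$, evaluated at
\[
(u_p,u_e,u_f)=(u_{p_k},u_{e_k},u_{f_k}),\qquad u_{x_1}=u_{x_2}=u_{x_3}=w.
\]
\end{claim}
\begin{proof}
Give the $k$-th block the holonomy of $\BB$ with these parameters. On each side of
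each seam we get an irreducible representation of the rank two free group $\pi_1S$.
It has a lift to $\mathrm{SL}_2(\CC)$ in which all three boundary curves have trace
$-2\cosh(w/2)$. These traces determine it up to conjugacy. By Schur's lemma, the
element of $\mathrm{PSL}_2(\CC)$ conjugating one lift to the other is unique and
varies continuously with the parameters. Hence the representations of the blocks
combine into a representation of $\pi_1\M_0$ near the complete one, and (a) gives
the claim.
\end{proof}

By the two claims, $p_k$ feels both $e_k$ and $0$ in $\M_0$. Now fill the cusps
\[
e_1,\dots,e_n,\quad f_1,\dots,f_n,\quad 0
\]
in this order, each as in (b), with $q$ large in terms of the earlier choices. Call
the result $\M$, and label its cusp $p_k$ simply by $k$. We verify the three
required properties.

\medskip
\noindent\emph{The cusp shapes are rationally independent.} By Claim~\ref{local},
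filling $e_k$ does not change the shapes of $p_1,\dots,p_{k-1}$. Let $K$ be the
number field they generate. At this stage $p_k$ still feels $e_k$, by
Lemma~\ref{fill}(1). Lemma~\ref{fill}(2), applied to the polynomials $t_{p_k}-c$
with $c\in K$, shows that the new shape of $p_k$ is not in $K$. By induction on $k$,
the shapes of $p_1,\dots,p_n$ are rationally independent once all the $e_k$ are
filled. The later fillings preserve this. Indeed, by Lemma~\ref{fill}(2), a
multiaffine relation over $\QQ$ that holds after a filling holds along the whole
axis, and so held before it.

\medskip
\noindent\emph{$\X^{oa}$ is empty.} By Claim~\ref{local}, the filling equations of
$e_k$ and $f_k$ involve only $w$ and the variables of the $k$-th block. So just
before the last filling we have
\begin{equation}\label{gk}
v_k=u_k\,g_k(u_k,w)\qquad(1\le k\le n)
\end{equation}
with $g_k$ holomorphic. The last filling makes $w$ a function of $u_1,\dots,u_n$.
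Hence on $\M$ the map $(u_1,v_1,u_2,v_2)$ factors through $(u_1,u_2,w)$. For the
subgroup $M_1=L_1=M_2=L_2=1$ this gives $R\le3<4=\min(m,n)$, and
Lemma~\ref{criterion} applies.

\medskip
\noindent\emph{Every cusp feels every other.} By Lemma~\ref{fill}(1), each
$g_k(0,w)$ is nonconstant. Let $w_q$ be the value of $w$ at the complete structure
of $\M$. It is nonzero and tends to $0$, so $\partial_wg_j(0,w_q)\ne0$ for all $j$
when $q$ is large. Before the last filling, Theorem~\ref{NZ}(2) and \eqref{gk} give
\[
\partial_jv_0=\partial_wv_j=u_j\,\partial_wg_j(u_j,w).
\]
So $v_0$ is not constant when $u_j$ varies with $w=w_q$ fixed. Since
$w+qv_0=2\pi\sqrt{-1}$ on $\M$, the function $w$ cannot be constant on the
$u_j$-axis of $\M$. For $i\ne j$, we have $\tau_i(u)=g_i(0,w)$ on that axis, so
$\tau_i(u)$ is not constant there either. Thus no set of cusps is WGI from
another. \qed

\section{Main Result III}

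\begin{proof}[Proof of Theorem \ref{main3}]
Let $H$ degenerate $\X$. Since $n=2$, \eqref{ranks} forces $r=R=1$ and $m=2$. The
second component of $F$ is a sum of logarithmic holonomies of two peripheral classes,
one on each cusp. Choose the meridians so that these classes are multiples of them.
Then
\[
F=(au_1+bv_1+cu_2+dv_2,\ \ \alpha u_1+\beta u_2)
\]
with integer coefficients and $(\alpha,\beta)\ne(0,0)$. Also $(b,d)\ne(0,0)$, since
otherwise $F$ would be linear of rank two.

As $dF$ has rank one, the first component of $F$ is a holomorphic function $g$ of the
second. The function $g$ is odd because $F$ is. Changing the sign of $u_2$ gives a
second relation, so
\begin{equation}\label{pm}
au_1+bv_1\pm(cu_2+dv_2)=g(\alpha u_1\pm\beta u_2).
\end{equation}
Put $h=\partial_2v_1=\partial_1v_2$ and
$G=g'(\alpha u_1+\beta u_2)-g'(\alpha u_1-\beta u_2)$. Apply $\partial_2$ to the sum
of the two relations \eqref{pm}, and $\partial_1$ to their difference:
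\[
2bh=\beta G,\qquad 2dh=\alpha G.
\]
The cusps are not SGI, so $h\not\equiv0$. Hence $G\not\equiv0$, and
$(\alpha,\beta)=\mu(d,b)$ for some $\mu\in\QQ$. Since $g'$ is even, $G\not\equiv0$
forces $\alpha\beta\ne0$. Thus $\mu bd\ne0$.

Let $f=0$ define the closure of the curve $\pi_H(\X)$, so that $f(e^{g(s)},e^s)=0$
for small $s$. By \eqref{pm}, both equations \eqref{surface} hold on $\iota(U)$, and
hence on $\X$. The four monomials in them are multiplicatively independent, because
$\mu bd\ne0$. So \eqref{surface} is the preimage of $\{f=0\}\times\{f=0\}$ under a
finite map $\GG^4\to\GG^4$. It therefore has dimension two, and $\X$ is one of its
components.
\end{proof}

\end{document}
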